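\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,bbm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\SH}{\mathscr{S}_{\mathcal{H}}}
\newcommand{\AH}{\mathscr{A}_{\mathcal{H}}}
\newcommand{\BH}{\mathscr{B}_{\mathcal{H}}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cof}{\mathbf{cof}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\stmod}{\text{-}\mathrm{stmod}}
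\newcommand{\gstmod}{\text{-}\mathrm{gstmod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}

\begin{document}

\title[Soergel $2$-representations via hard Lefschetz]
{Simple transitive $2$-representations of Soergel bimodules
via relative hard Lefschetz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mackaay, Mazorchuk, Miemietz,
Tubbenhauer and Zhang which identifies the simple transitive
$2$-representations of Soergel bimodules for a finite Coxeter group with
those of Lusztig's asymptotic categories. Besides degree bounds, the proof
needs only the non-vanishing of one scalar, which follows from relative
hard Lefschetz.
\end{abstract}

\subjclass[2020]{18N10, 18M05, 20C08}
\keywords{$2$-representations, Soergel bimodules, asymptotic categories,
coseparable coalgebras}

\maketitle
\setcounter{tocdepth}{1}
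\tableofcontents


\section{Introduction}

Finitary $2$-representation theory, which goes back to Mazorchuk and
Miemietz \cite{MM1}, \cite{MM5}, studies how additive monoidal categories act
on categories of projective modules over finite dimensional algebras. Its
building blocks are the simple transitive $2$-representations. One of its
motivating examples is the category $\cS$ of Soergel bimodules over the
complex coinvariant algebra of a finite Coxeter group $W$. Each simple
transitive $2$-representation of $\cS$ has an apex, which is a two-sided
Kazhdan--Lusztig cell. By $\cH$-reduction \cite{MMMZ}, \cite{MMMTZ21}, those
with a given apex are controlled by a small subquotient $\SH$ of $\cS$,
attached to any diagonal $\cH$-cell $\cH$ in the apex.

Mackaay, Mazorchuk, Miemietz, Tubbenhauer and Zhang showed that $\SH$ can in
turn be replaced by Lusztig's semisimple asymptotic category $\AH$. Their main
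result \cite[Theorem 7.1]{MMMTZ23} provides biequivalences of graded
$2$-categories
\begin{gather}\label{eq:main}
\SH\gstmod_{\cH}\simeq\BH\gstmod\simeq\AH\stmod'.
\end{gather}
Here $\BH$ is the category of bicomodules over the Duflo involution
$C\in\SH$, and the prime adjoins grading shifts. From \eqref{eq:main} they
deduce that $\cS$ has finitely many simple transitive $2$-representations up
to equivalence, and classify them outside types $H_3$ and $H_4$. In this paper
we give a short proof of \eqref{eq:main} and of its ungraded version.

The original proof passes to abelianizations and uses the theorem that the
apex acts by projective functors \cite[Theorem 2]{KMMZ}. It determines
explicit bimodules for the cell $2$-representation and computes with them to
show that $C$ is a separable Frobenius algebra. A diagrammatic calculus then
identifies $\BH$. The left biequivalence is obtained by combining the double
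centralizer theorem of \cite{MMMTZ21} with $\cH$-reduction in an auxiliary
$2$-category. See \cite{Mi} for a survey. The recent extension to certain
cells of infinite Coxeter groups \cite{MMV} also goes through the double
centralizer theorem and $\cH$-reduction.

Our proof uses none of these tools. It has three steps.
\begin{enumerate}[(1)]
\item The coalgebra and Frobenius axioms for $C$ hold for degree reasons.
Inserting a power $p$ of a dominant weight between the two factors of $CC$
gives a bicomodule endomorphism, and relative hard Lefschetz \cite{EW2} says
that $\mu\circ CpC\circ\delta\neq0$. So $C$ is coseparable
(Section~\ref{s:duflo}).
\item Coseparability lets us split off the lowest summand of any bicomodule.
This leads to $\BH\simeq\AH'$ (Section~\ref{s:ss}).
\item The left biequivalence sends a $2$-representation to its category of
$C$-comodules. It is checked using the universal property of cofree comodules
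(Section~\ref{s:main}).
\end{enumerate}
Relative hard Lefschetz is not an additional input: \cite{MMMTZ23} depends on
it through the rigidity of $\AH$, which we obtain along the way rather than
quote. Some input beyond degree bounds is necessary, see
Remark~\ref{rem:needed}. We refer to \cite{MMMTZ23} only for definitions and
for comparison.

The plan of proving that $C$ is separable and that its bicomodules recover
$\AH$ is due to \cite{MMMTZ23}, and $p$ takes over the role of the ``dot
diagram'' in Subsection 6.2 of that paper. The Frobenius structure was
conjectured, in $\cS$ itself, in \cite{Kl} and \cite{EH}; see \cite{Re} for
separability. Matching the two extreme parts of a product by the Lefschetz
operator is how Elias and Williamson prove that $\AH$ is rigid
\cite[Section 5]{EW2}, following a suggestion of Ostrik. The formal arguments
with coalgebras are standard, cf. \cite{BW}, \cite[Chapter 7]{EGNO},
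\cite{MMMT}, \cite{Mu} and \cite{Os}. Our contribution is the direct route
from relative hard Lefschetz to coseparability, and from there to
\eqref{eq:main}.


\section{Recollections}

\subsection{Categorical and grading conventions}

Categories are $\mathbb{C}$-linear, additive and idempotent complete, with
finite dimensional morphism spaces. We treat one-object bicategories as
monoidal categories. Thus $2$-representations of $\cC$ are left module
categories, and module functors and modifications form categories
$\Fun_{\cC}(\bM,\bL)$. Products and actions are written by juxtaposition, which
binds more strongly than composition $\circ$. An object also stands for its
identity morphism, and associators are suppressed.

Unless stated otherwise, categories are graded. This means that
$\Hom=\bigoplus_k\Hom^k$ and that objects have shifts $\sv^kX$ with
\begin{gather*}
\hom(\sv^kX,\sv^lY)=\Hom^{k-l}(X,Y),\qquad\text{where }\hom:=\Hom^0.
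\end{gather*}
Functors preserve degrees. Isomorphisms, direct summands and structure
morphisms have degree zero, unless another degree is given. The \emph{radical}
is spanned by the homogeneous morphisms which have no invertible component
between indecomposable summands. It is an ideal and contains no non-zero
identity morphism.

For an ungraded category $\mathcal{C}$, let $\mathcal{C}'$ be obtained by
placing all morphisms in degree zero and freely adjoining shifts and their
finite direct sums. For a $2$-category we do this in each morphism category.

A category is \emph{finitary} if it has finitely many indecomposable objects up
to isomorphism and shift. An object $M$ \emph{generates} a $2$-representation
$\bM$ of $\cC$ if all objects are summands of objects $FM$ with $F\in\cC$. A
non-zero finitary $\bM$ is \emph{simple transitive} if its only $\cC$-stable
ideals are $0$ and $\bM$. In that case every non-zero $M$ generates $\bM$,
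because the morphisms factoring through some $FM$ form a stable ideal. Simple
transitive $2$-representations form a graded $2$-category $\cC\gstmod$. Its
ungraded analog is $\cC\stmod$.

\subsection{Coalgebras and comodules}

Let $(D,\delta,\epsilon)$ be a coalgebra in a monoidal category $\cC$. For a
$2$-representation $\bM$, let ${}_D\bM$ be the category of left $D$-comodules
in $\bM$. We denote left coactions by $\lambda$ and right coactions by
$\varrho$. Comodule morphisms into a cofree comodule $DM$ correspond, through
the counit, to arbitrary morphisms into $M$. The summands of the cofree right
comodules $FD$, for $F\in\cC$, form a $2$-representation $\cof_{\cC}(D)$.

We say that $M\in{}_D\bM$ \emph{presents} $\bM$ if $M$ generates $\bM$ and
\begin{gather}\label{eq:presents}
\Hom_{\cC}(D,F)\to\Hom_{\bM}(M,FM),\qquad g\mapsto gM\circ\lambda_M,
\end{gather}
is bijective for all $F\in\cC$.

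\begin{lemma}\label{lem:cofree}
Suppose that $\cC$ is rigid and that $M\in{}_D\bM$ presents $\bM$. Then
$\bM\simeq\cof_{\cC}(D)$. Moreover, for every $2$-representation $\bL$, the
functor
\begin{gather*}
\Fun_{\cC}(\bM,\bL)\to{}_D\bL,\qquad\Phi\mapsto\Phi(M),
\end{gather*}
is an equivalence.
\end{lemma}

\begin{proof}
The comodule morphisms $FD\to GD$ are the morphisms $gD\circ F\delta$, for a
unique $g\colon FD\to G$. For $L\in{}_D\bL$, the comodule axioms show that
\begin{gather*}
\Phi_L(FD):=FL,\qquad\Phi_L(gD\circ F\delta):=gL\circ F\lambda_L
\end{gather*}
defines a module functor, which extends to $\cof_{\cC}(D)$. Any module functor
$\Phi\colon\cof_{\cC}(D)\to\bL$ is isomorphic to $\Phi_L$, for $L=\Phi(D)$ with
coaction $\Phi(\delta)$. A modification $\Phi_L\to\Phi_{K}$ has components
$F\alpha$ for some $\alpha\colon L\to K$, and these are natural exactly when
$\alpha$ is a comodule morphism. So evaluation at $D$ is an equivalence
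$\Fun_{\cC}(\cof_{\cC}(D),\bL)\to{}_D\bL$.

It remains to see that $\Phi_M$ is an equivalence. It is bijective on morphisms
$D\to GD$ by \eqref{eq:presents}, hence on morphisms $FD\to GD$ by adjunction.
It is essentially surjective because $M$ generates $\bM$.
\end{proof}

\subsection{Coseparable coalgebras}\label{s:cosep}

Let $(C,\delta,\epsilon)$ be a \emph{coseparable} coalgebra in $\cC$, i.e.
there is a bicomodule morphism $\pi\colon CC\to C$ with $\pi\circ\delta=\id$.
For $X$ a right comodule in $\cC$ and $N\in{}_C\bM$, the cotensor product
$X\bx N$ is the equalizer of $\varrho_XN,\,X\lambda_N\colon XN\to XCN$.

\begin{lemma}\label{lem:cosep}
The coaction makes every $N\in{}_C\bM$ a comodule summand of $CN$, and every
bicomodule $X$ a bicomodule summand of $CXC$. Cotensor products exist, are
summands of the ordinary products, and are preserved by all functors.
\end{lemma}

\begin{proof}
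Put $\gamma:=\epsilon\circ\pi$ and $s_N:=\gamma N\circ C\lambda_N\colon CN\to N$.
Then $s_N\circ\lambda_N=\id$. As $\pi$ is a bicomodule morphism, we have
$\gamma C\circ C\delta=\pi=C\gamma\circ\delta C$, whence
\begin{gather*}
\lambda_N\circ s_N=\pi N\circ C\lambda_N=Cs_N\circ\delta N.
\end{gather*}
So $s_N$ is a comodule retraction of $\lambda_N$. For a bicomodule it also
respects the right coaction, because $\lambda$ does. Together with the mirror
image of this argument, this proves the first claim.

For $e:=Xs_N\circ\varrho_XN$, the displayed equation and coassociativity give
$\varrho_XN\circ e=X\lambda_N\circ e$. Together with
$Xs_N\circ X\lambda_N=\id$, this shows that $e$ is an idempotent whose image is
the equalizer. Both equations persist under any functor.
\end{proof}

Consequently, the $C$-bicomodules in $\cC$ form a monoidal category $\cB$ under
$\bx$, with unit $C$. It acts on ${}_C\bM$, and $\bM\mapsto{}_C\bM$ is a
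pseudofunctor from $2$-representations of $\cC$ to those of $\cB$. The counit
induces natural isomorphisms $FC\bx N\cong FN$ and $X\bx CM\cong XM$.

A coalgebra $(D,\Delta,\varphi)$ in $\cB$ is also a coalgebra in $\cC$, with
comultiplication $D\to D\bx D\to DD$, again denoted by $\Delta$, and counit
$\epsilon\circ\varphi$.

\begin{lemma}\label{lem:base}
Forgetting the $C$-coaction is an isomorphism of categories
${}_D({}_C\bM)\to{}_D\bM$. The same holds for right comodules in right module
categories.
\end{lemma}

\begin{proof}
By the counit axiom in $\cB$, the $C$-coactions on $D$ are
$\varphi D\circ\Delta$ and $D\varphi\circ\Delta$. As $\varphi$ is a bicomodule
morphism, it is therefore a morphism of coalgebras in $\cC$. So any
$(M,\lambda)\in{}_D\bM$ has the $C$-coaction $\varphi M\circ\lambda$. Compose
the equation $\Delta M\circ\lambda=D\lambda\circ\lambda$ with $D\varphi M$, and
with $\varphi DM$. The results say that $\lambda$ factors through $D\bx M$, and
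that it is a morphism of $C$-comodules. This defines the inverse functor,
since the counit axiom in ${}_C\bM$ forces the $C$-coaction to be
$\varphi M\circ\lambda$.
\end{proof}


\section{Soergel bimodules and the asymptotic category}

\subsection{Soergel bimodules}

Let $\cS$ be defined using the complexified geometric representation of $W$
(see Remark~\ref{rem:rep} for other choices), and let $B_w$, for $w\in W$, be
the self-dual indecomposable Soergel bimodules. Fix a left cell $\mathcal{L}$.
Put $\cH:=\mathcal{L}\cap\mathcal{L}^{-1}$, let $d\in\cH$ be the Duflo
involution, and let $\ba$ be the value of Lusztig's $\ba$-function on $\cH$.

Divide $\cS$ by the largest monoidal ideal not containing $\id_{B_d}$. Then
$\SH$ is the full subcategory of the quotient on the direct sums of shifts of
$\one$ and of the $B_x$ with $x\in\cH$. Set
\begin{gather*}
C_x:=\sv^{\ba}B_x,\qquad C:=C_d.
\end{gather*}
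For $I\subset\mathbb{Z}$, let $\cP_I$ consist of the direct sums of the objects
$\sv^kC_x$ with $x\in\cH$ and $k\in I$. We use the evident notation $\cP_0$,
$\cP_{\geq0}$ etc., and write $\cP:=\cP_{\mathbb{Z}}$. The $2$-category
$\SH\gstmod_{\cH}$ consists of the simple transitive $2$-representations with
\emph{apex} $\cH$, i.e. those not annihilated by $\cP$.

We need the following five facts about $\SH$, where $x,y\in\cH$.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $\SH$ is a finitary rigid monoidal category. Both duals of $C_x$
are isomorphic to $\sv^{-2\ba}C_{x^{-1}}$, and $d^{-1}=d$. Every non-zero
monoidal ideal contains $\id_C$.
\item\label{S2} $\Hom^k(C_x,C_y)=0$ for $k<0$, and
$\dim\hom(C_x,C_y)=\delta_{x,y}$.
\item\label{S3} $\Hom^k(C_x,\one)=0$ for $k<0$, and
$\dim\hom(C_x,\one)\leq\delta_{x,d}$.
\item\label{S4} $C_xC_y\in\cP_{[0,2\ba]}$.
\item\label{S5} There are morphisms $p\in\Hom^{2\ba}(\one,\one)$,
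$i\in\hom(C,CC)$ and $q\in\Hom^{-2\ba}(CC,C)$ with $q\circ CpC\circ i=\id_C$.
\end{enumerate}

The first four are standard. Fact \ref{S1} is part of the construction of
$\SH$, see \cite[Subsections 2.5 and 2.6]{MMMTZ21}. By \cite{EW1}, the $B_w$
categorify the Kazhdan--Lusztig basis, and so Lusztig's properties P1--P14 hold
\cite[Chapters 14 and 15]{Lu}. Soergel's hom formula \cite[Theorem 5.15]{So}
gives \ref{S2}. It also shows that $\Hom(B_x,\one)$ starts in degree
$\Delta(x)$, with dimension $n_x$, in the notation of \cite[14.1]{Lu}. By P1,
P5 and P13 we have $\Delta(x)\geq\ba$, with equality only for $x=d$, and
$n_d=1$. This gives \ref{S3}. Fact \ref{S4} is the definition of the
$\ba$-function, combined with bar invariance of the structure constants.

For \ref{S5}, consider Soergel bimodules over the real polynomial ring $R$. Each
of them decomposes as $B\cong\bigoplus_j\sv^jH^j(B)$, where $H^j(B)$ is a
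direct sum of unshifted $B_w$.

\begin{theorem}[Relative hard Lefschetz {\cite[Theorem 1.2]{EW2}}]
Let $\omega\in R$ be a dominant regular weight, $x,y\in W$ and $j\geq0$.
Multiplication by $\omega^j$ between the two factors of $B_x\otimes_RB_y$
induces an isomorphism $H^{-j}(B_xB_y)\to H^j(B_xB_y)$.
\end{theorem}

Take $x=y=d$ and $j=\ba$. By P5 and P13, $B_d$ is a summand of
$H^{-\ba}(B_dB_d)$. Let $i$ be its inclusion into $B_dB_d$. Let $q$ be the
projection onto $H^{\ba}(B_dB_d)$, followed by the inverse of the Lefschetz
isomorphism and the projection onto $B_d$. With $p:=\omega^{\ba}$ we get
$q\circ B_dpB_d\circ i=\id$. The image of this equation in $\SH$ is \ref{S5}.

\begin{remark}\label{rem:rep}
Any reflection faithful complex representation of $W$ is a direct sum of
Galois conjugates of the geometric representations of the irreducible factors
of $W$, and of a trivial representation, which the coinvariant algebra does not
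see. The results quoted above pass to Galois conjugates and to external
products, so \ref{S1}--\ref{S5} hold for every such choice. All data can be
taken over $\overline{\mathbb{Q}}$, so $\mathbb{C}$ may also be replaced by any
algebraically closed field of characteristic zero.
\end{remark}

\subsection{The asymptotic category}

By \ref{S4}, $\cP_{\geq0}$ is closed under products, and multiplication by its
objects preserves $\cP_{>0}$. The \emph{asymptotic category} $\AH$ is the
ungraded category obtained from $\cP_{\geq0}$, with its morphisms of degree
zero, by killing the morphisms which factor through $\cP_{>0}$, see
\cite[18.15]{Lu} and \cite[Subsection 3.2]{MMMTZ23}. Let $\Pi$ be the
projection. The product is $\Pi(X)\Pi(Y):=\Pi(XY)$. The unit is $\Pi(C)$, with
unitors $\Pi(\epsilon X)$ and $\Pi(X\epsilon)$ for the morphism $\epsilon$ of
Lemma~\ref{lem:key} below. By \ref{S2}, $\AH$ is semisimple with simple objects
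$\Pi(C_x)$, and
\begin{gather}\label{eq:Pi}
\hom(Z,Y)\cong\Hom_{\AH}\big(\Pi(Z),\Pi(Y)\big)
\qquad\text{for }Z\in\cP_0,\ Y\in\cP_{\geq0}.
\end{gather}


\section{The Duflo involution}\label{s:duflo}

\subsection{The coalgebra structure}

\begin{lemma}\label{lem:key}
There is a non-zero $\epsilon\in\hom(C,\one)$. For $Z\in\cP_0$ and
$X,Y\in\cP_{\geq0}\cup\{\one\}$, composition with $X\epsilon Y$ is a bijection
$\hom(Z,XCY)\to\hom(Z,XY)$.
\end{lemma}

\begin{proof}
By \ref{S1}, the duals of objects of $\cP_{\geq0}$ lie in $\cP_{\leq-2\ba}$. By
\ref{S4}, multiplication by them preserves $\cP_{\leq0}$. In particular, the
evaluation of $C$ is a non-zero morphism from an object of $\cP_{\leq0}$ to
$\one$. So $\epsilon$ exists by \ref{S3}.

For indecomposable $T\in\cP_{\leq0}$, facts \ref{S2} and \ref{S3} show that
$\hom(T,C)$ and $\hom(T,\one)$ vanish unless $T\cong C$, in which case they are
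one-dimensional. Hence composition with $\epsilon$ is a bijection
$\hom(T,C)\to\hom(T,\one)$ for all $T\in\cP_{\leq0}$. By adjunction, the map in
the statement is of this form, with $T$ the product of a dual of $X$, the
object $Z$ and a dual of $Y$.
\end{proof}

\begin{proposition}\label{prop:coalg}
Let $Z\in\cP_0$.
\begin{enumerate}[label=(\roman*)]
\item\label{ca1} $C$ has a unique coalgebra structure $(\delta,\epsilon)$ with
counit $\epsilon$, and $Z$ has a unique $C$-bicomodule structure.
\item\label{ca2} If $X\in\cP_{\geq0}$ is a bicomodule, then every
$f\in\hom(Z,X)$ is a bicomodule morphism.
\item\label{ca3} If $X,Y\in\cP_{\geq0}$ are bicomodules, then every
$f\in\hom(Z,XY)$ satisfies $\varrho_XY\circ f=X\lambda_Y\circ f$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:key}, there are unique $\lambda_Z\colon Z\to CZ$ and
$\varrho_Z\colon Z\to ZC$ with
$\epsilon Z\circ\lambda_Z=\id=Z\epsilon\circ\varrho_Z$. Since
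$\epsilon\circ\epsilon C=\epsilon\circ C\epsilon$, the morphisms $\lambda_C$ and
$\varrho_C$ agree after applying $\epsilon$ to both factors. By the same lemma
they are equal, and we call them $\delta$.

Each remaining assertion is an equality of two morphisms out of $Z$ or $C$. By
Lemma~\ref{lem:key}, it may be checked after applying $\epsilon$ to the factors
$C$ created by the coactions. Both sides then become the identity in
\ref{ca1}, and $f$ in \ref{ca2} and \ref{ca3}.
\end{proof}

\subsection{The Frobenius structure and coseparability}

The dual $\sv^{-2\ba}C$ of the coalgebra $C$ is an algebra. So $C$ has a
multiplication $\mu\colon CC\to C$ of degree $-2\ba$, with a unit
$\iota\colon\one\to C$ of degree $2\ba$.

\begin{proposition}\label{prop:sep}
The morphisms $\mu$ and $CpC$ are bicomodule morphisms. After rescaling $p$, we
have
\begin{gather}\label{eq:sep}
\mu\circ CpC\circ\delta=\id_C.
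\end{gather}
In particular, $C$ is coseparable, with $\pi:=\mu\circ CpC$.
\end{proposition}

\begin{proof}
We have $CC\in\cP_{[0,2\ba]}$, and $\hom(C_x,CC)\cong\hom(C_x,C)$ by
Lemma~\ref{lem:key}. So the part of $CC$ in $\cP_0$ is a single copy of $C$.
Taking duals shows that its part in $\cP_{2\ba}$ is a single copy of
$\sv^{2\ba}C$. Now \ref{S2} gives
\begin{gather*}
\hom(C,CC)=\mathbb{C}\,\delta,\quad
\Hom^{-2\ba}(CC,C)=\mathbb{C}\,\mu,\quad
\Hom^{-2\ba}(CC,CC)=\mathbb{C}\,\delta\circ\mu.
\end{gather*}
By the third equation, $C\mu\circ\delta C$ and $\mu C\circ C\delta$ are scalar
multiples of $\delta\circ\mu$. Composing with $\epsilon C$ and with
$C\epsilon$, respectively, shows that both scalars are $1$. So $\mu$ is a
bicomodule morphism. The morphism $CpC$ commutes with $\delta C$ and $C\delta$
by the interchange law. Finally, the first two equations show that $i$ and $q$
in \ref{S5} are multiples of $\delta$ and $\mu$, which gives \eqref{eq:sep}.
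\end{proof}


\section{Semisimplicity}\label{s:ss}

Let $\BH$ be the monoidal category of $C$-bicomodules in $\SH$, as in
Subsection~\ref{s:cosep}. By Lemma~\ref{lem:cosep}, any bicomodule $X$ is a
summand of $CXC$, so it lies in $\cP$.

\begin{remark}
In \cite{MMMTZ23}, $\BH$ consists of the bicomodules in the injective
abelianization of $\cP$ which are injective on each side. The injective
comodules there are the summands of the cofree comodules on objects of $\cP$.
So, by Lemma~\ref{lem:cosep}, the two definitions agree.
\end{remark}

Let $\cB_0$ be the category of the bicomodules which lie in $\cP_0$, with
morphisms of degree zero.

\begin{lemma}\label{lem:split}
Every bicomodule is a direct sum of shifts of objects of $\cB_0$.
\end{lemma}

\begin{proof}
After a shift, a non-zero bicomodule $X$ lies in $\cP_{\geq0}$ and has a
summand $Z=C_x$ in $\SH$. Let $j\colon Z\to X$ be the inclusion and
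$t\colon X\to Z$ the projection. By Proposition~\ref{prop:coalg}\ref{ca2}, $j$
is a bicomodule morphism. The composite of bicomodule morphisms
\begin{gather*}
Z\xrightarrow{j}X\to CXC\xrightarrow{CtC}CZC
\end{gather*}
is the coaction of $Z$, which has a bicomodule retraction by
Lemma~\ref{lem:cosep}. So $j$ splits in $\BH$. We conclude by induction on the
number of summands of $X$.
\end{proof}

\begin{lemma}\label{lem:monoidal}
The category $\cB_0$ is closed under $\bx$, and $\Pi\colon\cB_0\to\AH$ is a
monoidal equivalence.
\end{lemma}

\begin{proof}
Let $X,Y\in\cB_0$. By \eqref{eq:sep}, each of $C$ and $\sv^{2\ba}C$ is a
bicomodule summand of $CC$. So each of $X\bx Y$ and $\sv^{2\ba}(X\bx Y)$ is a
summand of
\begin{gather*}
X\bx CC\bx Y\cong XY\in\cP_{[0,2\ba]}.
\end{gather*}
This forces $X\bx Y\in\cP_0$.

By \eqref{eq:Pi} and Proposition~\ref{prop:coalg}\ref{ca1} and \ref{ca2}, $\Pi$
is an equivalence. By Proposition~\ref{prop:coalg}\ref{ca3}, the inclusion
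$X\bx Y\to XY$ is bijective on $\hom(Z,-)$ for all $Z\in\cP_0$. So it gives a
natural isomorphism $\Pi(X\bx Y)\to\Pi(X)\Pi(Y)$. This respects associators,
since the associator of $\bx$ commutes with the inclusions into the triple
product in $\SH$. It respects unitors, since in both categories they are
induced by $\epsilon$.
\end{proof}

\begin{lemma}\label{lem:degree}
Any bicomodule morphism $f$ of non-zero degree between objects of $\cB_0$ is
zero.
\end{lemma}

\begin{proof}
For $F,G\in\SH$, the morphism $CFfGC$ is isomorphic to $CFC\bx f\bx CGC$. By
Lemma~\ref{lem:split}, this is a direct sum of shifts of morphisms
$X\bx f\bx Y$ with $X,Y\in\cB_0$. These have non-zero degree and, by
Lemma~\ref{lem:monoidal}, go between objects of $\cP_0$. So, by \ref{S2},
$CFfGC$ lies in the radical of $\SH$.

Suppose that $f\neq0$. By \ref{S1}, $\id_C$ is a sum of morphisms factoring
through morphisms $FfG$. Multiplying by $C$ on both sides, we find that
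$\id_{CCC}$ lies in the radical. This is impossible, as $C$ is a summand of
$CCC$.
\end{proof}

\begin{proposition}\label{prop:BH}
There is an equivalence of graded monoidal categories $\BH\simeq\AH'$, and these
categories are rigid.
\end{proposition}

\begin{proof}
Lemmas~\ref{lem:split} and \ref{lem:degree} give $\BH\simeq\cB_0'$, and
Lemma~\ref{lem:monoidal} gives $\cB_0\simeq\AH$.

For rigidity, consider the bicategory whose objects are the coalgebras $\one$
and $C$ and whose $1$-morphisms are bicomodules. Let $U$ be $C$ as a right
comodule and $V$ be $C$ as a left comodule, so that $U\bx V\cong C$ and $VU=CC$.
The pairs
\begin{gather*}
(\delta\colon C\to VU,\ \epsilon\colon U\bx V\to\one)
\qquad\text{and}\qquad
(\iota\colon\one\to U\bx V,\ \mu\colon VU\to C)
\end{gather*}
make $U$ and $V$ adjoint on both sides, up to shift: the triangle identities are
the counit and unit axioms of $C$. Hence $CFC=VFU$ has both duals in $\BH$, for
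every $F\in\SH$. Every object of $\BH$ is a summand of such an object, and the
existence of duals passes to summands because idempotents split.
\end{proof}


\section{The main theorem}\label{s:main}

\begin{theorem}[{\cite[Theorem 7.1]{MMMTZ23}}]\label{thm:main}
For every finite Coxeter group and every diagonal $\cH$-cell $\cH$, we have
biequivalences of graded $2$-categories
\begin{gather*}
\SH\gstmod_{\cH}\simeq\BH\gstmod\simeq\AH\stmod'.
\end{gather*}
\end{theorem}

The right one follows from Propositions~\ref{prop:BH} and \ref{prop:right}, and
the left one is Proposition~\ref{prop:left}.

\subsection{The right biequivalence}

\begin{proposition}\label{prop:right}
The assignment $\bN\mapsto\bN'$ defines a biequivalence of graded
$2$-categories $\AH\stmod'\to\AH'\gstmod$.
\end{proposition}

\begin{proof}
Forgetting the grading turns $\bN'$ into $\bN$, so one is simple transitive if
and only if the other is. A graded module functor $\bN'\to\bL'$ amounts to an
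$\AH$-module functor from $\bN$ to the degree zero part
$\bigoplus_k\sv^k\bL$ of $\bL'$. It is thus a sum $\bigoplus_k\sv^k\Phi_k$ with
$\Phi_k\in\Fun_{\AH}(\bN,\bL)$, and the sum is finite because $\bN$ is
finitary. The modifications $\sv^k\Phi\to\sv^l\Psi$ are the modifications
$\Phi\to\Psi$, placed in degree $l-k$. So
$\Fun_{\AH'}(\bN',\bL')\simeq\Fun_{\AH}(\bN,\bL)'$, compatibly with
composition.

Now let $\bM\in\AH'\gstmod$ and let $M\in\bM$ be indecomposable. Let $\bN$
consist of the summands of the objects $AM$ with $A\in\AH$ unshifted. It is
stable under $\AH$ and has finitely many indecomposable objects up to
isomorphism. If $\sv^kM\in\bN$, then $\sv^{nk}M\in\bN$ for all $n\geq1$, so
$k=0$.

As $M$ generates $\bM$, every indecomposable object has a shift in $\bN$. This
shift is unique. Indeed, suppose that $N\neq0$ and $\sv^kN$ both lie in $\bN$.
As $N$ generates $\bM$, some $\sv^lM$ is a summand of $AN$ with $A\in\AH$. Then
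$\sv^lM$ and $\sv^{l+k}M$ lie in $\bN$, so $k=0$.

It follows that the morphisms of non-zero degree between objects of $\bN$ lie in
the radical. They are preserved by $\AH$, so they generate a proper stable ideal
of $\bM$, which must be zero. Hence $\bM\simeq\bN'$.
\end{proof}

\subsection{The left biequivalence}

Every $C_x$ is a summand of $CC_x$. So a simple transitive $2$-representation of
$\SH$ has apex $\cH$ if and only if $C$ does not annihilate it. By
Lemma~\ref{lem:cosep}, this is equivalent to having a non-zero $C$-comodule.

\begin{lemma}\label{lem:simple}
Let $\bM$ be a finitary $2$-representation of $\SH$ which is generated by a
non-zero comodule $N\in{}_C\bM$. Then $\bM$ is simple transitive if and only if
the $2$-representation ${}_C\bM$ of $\BH$ is.
\end{lemma}

\begin{proof}
The category ${}_C\bM$ is finitary, since its objects are summands of cofree
comodules.

Let $\bM$ be simple transitive, $f\neq0$ a morphism in ${}_C\bM$, and
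$L\in{}_C\bM$. In $\bM$ we can write $\id_L=\sum_jg_j\circ F_jf\circ h_j$ with
$F_j\in\SH$. Apply $C$ and use $CF_jf\cong CF_jC\bx f$. This shows that
$\id_{CL}$ lies in the stable ideal of ${}_C\bM$ generated by $f$. So does
$\id_L$, because $L$ is a summand of $CL$.

Conversely, let ${}_C\bM$ be simple transitive and let $\mathcal{I}\neq0$ be a
stable ideal of $\bM$. Then $\mathcal{I}$ contains a non-zero morphism out of
some $FN$ and hence, by adjunction, a non-zero morphism $g$ out of $N$. So it
contains the non-zero comodule morphism $Cg\circ\lambda_N$. The comodule
morphisms in $\mathcal{I}$ form a $\BH$-stable ideal of ${}_C\bM$, because
$X\bx h$ factors through $Xh$. Therefore $\id_N\in\mathcal{I}$, and
$\mathcal{I}=\bM$.
\end{proof}

\begin{proposition}\label{prop:left}
The assignment $\bM\mapsto{}_C\bM$ defines a biequivalence of graded
$2$-categories $\SH\gstmod_{\cH}\to\BH\gstmod$.
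\end{proposition}

\begin{proof}
It is well defined by Lemma~\ref{lem:simple}.

Let $\bN\in\BH\gstmod$ and $0\neq N\in\bN$. As $\BH\simeq\AH'$ is graded
semisimple, the functor $X\mapsto\Hom_{\bN}(N,X\bx N)$ is represented by
\begin{gather*}
D:=\bigoplus_{x\in\cH}\Hom_{\bN}(N,C_x\bx N)^*\otimes_{\mathbb{C}}C_x\in\BH,
\end{gather*}
where $\bx$ also denotes the action on $\bN$. Let $u\colon N\to D\bx N$
correspond to $\id_D$. The morphisms corresponding to $(D\bx u)\circ u$ and to
$\id_N$ make $D$ a coalgebra in $\BH$, and $(N,u)$ is a $D$-comodule which
presents $\bN$. Lemma~\ref{lem:cofree} applies, since $\BH$ is rigid.

\emph{Equivalence on morphism categories.}
Take $\bN={}_C\bM$ for some $\bM\in\SH\gstmod_{\cH}$, and regard $N$ as a
$D$-comodule in $\bM$. For $F\in\SH$, the universal properties of cofree
comodules and of $D$ give bijections
\begin{align*}
\Hom_{\SH}(D,F)&\cong\Hom_{\BH}(D,CFC)\cong\Hom_{\bN}(N,CFC\bx N)\\
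&\cong\Hom_{\bN}(N,CFN)\cong\Hom_{\bM}(N,FN).
\end{align*}
The first and the last two are induced by $\epsilon$, and the second by $u$, so
the composite is the map \eqref{eq:presents}. Since $N$ generates $\bM$, it also
presents $\bM$. For any $\bL$, we thus obtain a commutative square
\begin{gather*}
\begin{array}{ccc}
\Fun_{\SH}(\bM,\bL)&\longrightarrow&\Fun_{\BH}({}_C\bM,{}_C\bL)\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
{}_D\bL&\longleftarrow&{}_D({}_C\bL).
\end{array}
\end{gather*}
The vertical functors are evaluation at $N$ and are equivalences by
Lemma~\ref{lem:cofree}. The lower functor is an equivalence by
Lemma~\ref{lem:base}. So the upper functor is an equivalence.

\emph{Essential surjectivity.}
For arbitrary $\bN\in\BH\gstmod$, Lemma~\ref{lem:cofree} gives
$\bN\simeq\cof_{\BH}(D)$. Put $\bM:=\cof_{\SH}(D)$. It is finitary, because
$\SH$ is. By Lemma~\ref{lem:cosep}, ${}_C\bM$ consists of the summands of the
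$C$-$D$-bicomodules $CFD$ with $F\in\SH$.

Apply Lemma~\ref{lem:base} to the right module category of left $C$-comodules in
$\SH$. It identifies $C$-$D$-bicomodules in $\SH$ with right $D$-comodules in
$\BH$, and $CFD$ with the cofree comodule $CFC\bx D$. On both sides $\BH$ acts
by $\bx$. Every object of $\BH$ is a summand of some $CFC$, so
\begin{gather*}
{}_C\bM\simeq\cof_{\BH}(D)\simeq\bN.
\end{gather*}
Finally, $\bM$ is generated by the non-zero $C$-comodule $D$. By
Lemma~\ref{lem:simple}, it is simple transitive with apex $\cH$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{The ungraded case}

Now forget the grading on $\SH$. The coalgebra $C$ remains coseparable. So any
bicomodule $X$, even one with inhomogeneous coactions, is a summand of $CXC$,
and the latter is a graded bicomodule. By Proposition~\ref{prop:BH}, the
category of ungraded bicomodules is therefore $\AH$. The proofs of
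Lemma~\ref{lem:simple} and Proposition~\ref{prop:left} make no use of degrees,
and we obtain
\begin{gather*}
\SH\stmod_{\cH}\simeq\AH\stmod,
\end{gather*}
as in \cite[Subsection 7.4]{MMMTZ23}.

\begin{remark}\label{rem:needed}
Fact \ref{S5} cannot be dropped. Consider the graded modules over the Hopf
algebra $\Lambda(\mathbb{C}^2)\rtimes\mathbb{Z}/2\mathbb{Z}$, with
$\mathbb{C}^2$ in degree $1$. The projective modules and the shifts of the
trivial module additively generate a monoidal category satisfying
\ref{S1}--\ref{S4}, with $\ba=1$ and $C$ the projective cover of $\one$. Here
$\Hom^2(\one,\one)=0$, and the asymptotic category has two simple objects.
However, the projective objects of the exact module categories in
\cite[Theorem 4.5]{EO} give infinitely many inequivalent ungraded simple
transitive $2$-representations.
\end{remark}


\end{document}
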